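\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathscr L}
\newcommand{\cS}{\mathscr S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Analytic smoothing by accelerated frames]
{Analytic smoothing for the Landau equation\\ of Maxwellian molecules\\ by complex accelerated frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Morimoto and Xu: a small perturbation of the Maxwellian in $H^r_x(L^2_v)$, $r>3/2$, generates a unique global solution of the Landau equation of Maxwellian molecules, and this solution is analytic in $(x,v)$ at positive times. We write the equation in an accelerated frame and solve it by one contraction, which works equally well for complex accelerations. Zero acceleration gives the global solution, and imaginary accelerations give its analyticity. The proof needs no energy estimate with exponential weights, no induction on derivatives, and no earlier result on the Landau equation.
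\end{abstract}

\maketitle

\section{Introduction}

In Landau's model of a collisional plasma, the density $f(t,x,v)$ of particles at position $x\in\RR^3$ with velocity $v\in\RR^3$ solves
\[
\partial_tf+v\cdot\nabla_xf=Q_L(f,f),\qquad f|_{t=0}=f_0,
\]
where
\[
Q_L(F,G)=\nabla_v\cdot\int_{\RR^3}a(v-v_*)\big(F(v_*)\nabla G(v)-\nabla F(v_*)G(v)\big)\,dv_*
\]
and $a(z)=|z|^\gamma(|z|^2{\bf I}-z\otimes z)$. The physical exponent is $\gamma=-3$; see \cite{Villani} for background. This paper is about Maxwellian molecules, so $\gamma=0$ throughout.

Let $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $\phi=\sqrt\mu$. The substitution $f=\mu+\phi g$ leads to
\begin{equation}\label{landau}
\begin{cases}
\partial_tg+v\cdot\nabla_xg+\cL g=\Gamma(g,g),\\
g|_{t=0}=g_0,
\end{cases}
\end{equation}
with
\[
\Gamma(f,g)=\phi^{-1}Q_L(\phi f,\phi g),\qquad \cL g=-\Gamma(\phi,g)-\Gamma(g,\phi).
\]

For a Hilbert space $E$, let $H^r_x(E)$ be the Sobolev space of $E$-valued functions on $\RR^3_x$. We write $D=-i\nabla$ and $\la\eta\ra=(1+|\eta|^2)^{1/2}$. A \emph{solution} of \eqref{landau} on $[0,T]$ is a function $g\in L^\infty(0,T;H^r_x(L^2_v))$, weakly continuous in time, which satisfies the equation in the sense of distributions and has $g(0)=g_0$. Formula \eqref{decomp} below shows that every term makes sense in this class.

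\begin{theorem}\label{main}
For every $r>3/2$ there are $\epsilon_0,c_0,C_0>0$ with the following property. If $\|g_0\|_{H^r_x(L^2_v)}\le\epsilon_0$, then \eqref{landau} has a global solution $g\in C([0,\infty);H^r_x(L^2_v))$, and it is the only solution on each interval $[0,T]$. With $\tilde t=\min\{1,t\}$, it satisfies
\begin{equation}\label{smoothing}
\sup_{t\ge0}\big\|e^{c_0(\tilde t^{3/2}|D_x|+\tilde t^{1/2}|D_v|)}g(t)\big\|_{H^r_x(L^2_v)}\le C_0\|g_0\|_{H^r_x(L^2_v)}.
\end{equation}
In particular, $g(t)$ is analytic on $\RR^6_{x,v}$ for every $t>0$.
\end{theorem}

Morimoto and Xu \cite[Theorem 1.1]{MX} proved this with $\tilde t^2$ and $\tilde t$ in place of $\tilde t^{3/2}$ and $\tilde t^{1/2}$. Since $\tilde t\le1$, Theorem \ref{main} contains their statement. They commute a regularized exponential Fourier multiplier with each part of the collision operator, and pass to large times through the $H^8$ theory of Guo \cite{Guo} and Yang--Yu \cite{YY}. Later proofs, set on the torus, also reach hard potentials and the Boltzmann equation. They start from a known solution, such as that of \cite{DLSS}, and bound its derivatives by induction on the order. Cao, Li and Xu \cite{CaoLX} use powers of a time-averaged operator. Chen, Li and Xu \cite{ChenLX} use the vector fields $\frac{t^{k+1}}{k+1}\partial_{x_j}+t^k\partial_{v_j}$; see also \cite{XX,LLW}. The rates $t^{3/2}$ and $t^{1/2}$ already appear on the torus in \cite{CaoLX,LLW}.

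Our proof uses the flows of such vector fields instead of their powers. If $w(0)=0$ and $y(t)=\int_0^tw$, the function
\begin{equation}\label{frame}
h(t,x,v)=g\big(t,x+y(t),v+w(t)\big)
\end{equation}
solves \eqref{landau} with the Maxwellian shifted by $w(t)$ and with an extra force term $w'\cdot\nabla_vh$. That equation makes sense for complex $w$, and it is a small perturbation of \eqref{landau} when $w'$ is small. The contraction which solves \eqref{landau} therefore solves it too, holomorphically in $w$. This continues $g(t)$ analytically in both variables.

Obtaining analyticity from the dependence on an artificial parameter is the trick of Masuda \cite{Masuda} and Angenent \cite{Angenent}; see \cite{KL} for an account, and \cite{GK} for imaginary shifts in the Navier--Stokes equations. To our recollection, a kinetic form of the trick has also been considered in the maximal regularity framework of Niebel and Zacher \cite{NZ}, and we claim no novelty for the trick itself. The other ingredients have known sources as well. We write $Q_L$ through the vector fields on $\RR^6$ used by Guillen and Silvestre \cite{GS}, and we treat the Maxwellian in $\Gamma$ as a third argument, as in \cite{AMUXY}. The spectral gap is classical \cite{DL,Guo}. That dissipation of $\nabla_xg$ suffices in the whole space is familiar from \cite{Guo2}. We obtain this dissipation without moment equations, by dividing by the transport symbol as in velocity averaging \cite{GLPS}, under a nondegeneracy condition of Shizuta--Kawashima type \cite{SK}. Everything we need is proved below, apart from textbook analysis and Lions' theorem on linear parabolic problems.

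Section \ref{S2} describes the collision operator, and Section \ref{S3} solves the linearized equation uniformly in time. Section \ref{S4} treats the equation in an accelerated frame. Section \ref{S5} proves Theorem \ref{main}.

\section{Decomposition of the collision operator}\label{S2}

Functions are complex valued, and $\|\cdot\|$, $(\cdot,\cdot)$ refer to $L^2=L^2(\RR^3_v)$. Put $\Omega=v\times\nabla_v$ and
\begin{gather*}
\cD=\{1\}\cup\{v_j,\ \partial_{v_j},\ \Omega_j\ ;\ j=1,2,3\},\\
V=\Big\{u\in L^2\ ;\ \|u\|_V^2:=\sum_{A\in\cD}\|Au\|^2<\infty\Big\}.
\end{gather*}
The embedding $V\subset L^2$ is compact by Rellich's theorem. Let $V'$ be the antidual of $V$, so that $V\subset L^2\subset V'$. Each $A\in\cD$ is formally symmetric or antisymmetric, and thus maps $V\to L^2$ and $L^2\to V'$ with norm at most $1$.

Fix a radial $\chi\in C_c^\infty(\RR^3)$ with $0\le\chi\le1$ and $\chi(0)=1$. For $0<\eps\le1$ let $R_\eps=\chi(\eps v)\chi(\eps D_v)$. The next lemma serves only for density and for uniqueness.

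\begin{lemma}\label{mollifier}
For $A,B\in\cD$ and $u\in L^2$,
\[
\|[A,R_\eps]u\|+\|[AB,R_\eps]u\|_{V'}\le C\eps\|u\|.
\]
In particular $R_\eps u\to u$ in $V$ for $u\in V$, and $C_c^\infty$ is dense in $V$.
\end{lemma}

\begin{proof}
Finite sums of operators $\alpha(\eps v)\beta(\eps D_v)$, with $\alpha,\beta\in C_c^\infty$, are bounded on $L^2$ uniformly in $\eps$. Commutation with $\Omega_j$ preserves this form. Commutation with $v_j$ or $\partial_{v_j}$ preserves it and produces a factor $\eps$. Moreover $[\Omega_j,R_\eps]=0$, because $\chi$ is radial. So $[A,R_\eps]$ and $[B,[A,R_\eps]]$ are $O(\eps)$ on $L^2$. It remains to write
\[
[AB,R_\eps]=A[B,R_\eps]+B[A,R_\eps]-[B,[A,R_\eps]].\qedhere
\]
\end{proof}

On $\RR^6_{v,v_*}$ consider the three divergence-free vector fields
\[
Z=(Z_1,Z_2,Z_3)=(v-v_*)\times(\nabla_v-\nabla_{v_*}),
\]
and write $Z^2=\sum_jZ_j^2$ and $f_*=f(v_*)$. For $w\in\CC^3$ let $\phi_w=\phi(\cdot+w)$, where $\phi$ is extended as an entire function. For $f,g\in\cS(\RR^3)$ define
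\[
\Gamma_w(f,g)=\int_{\RR^3}\phi_w(v_*)\,Z^2(f_*g)\,dv_*,\qquad
\cL_wg=-\Gamma_w(\phi_w,g)-\Gamma_w(g,\phi_w).
\]

\begin{proposition}\label{structure}
We have $\Gamma_0=\Gamma$ and $\cL_0=\cL$. For real $w$, the translation $\tau_wu=u(\cdot+w)$ satisfies
\begin{equation}\label{covariance}
\tau_w\Gamma(f,g)=\Gamma_w(\tau_wf,\tau_wg),\qquad \tau_w\cL g=\cL_w\tau_wg.
\end{equation}
There are polynomials $p_{AB}$ such that, for all $w\in\CC^3$,
\begin{equation}\label{decomp}
\Gamma_w(f,g)=\sum_{A,B\in\cD}\ell^w_{AB}(f)\,ABg,\qquad
\ell^w_{AB}(f)=\int_{\RR^3}p_{AB}(v,w)\phi_wf\,dv.
\end{equation}
The maps $\Gamma_w:L^2\times V\to V'$ and $\cL_w:V\to V'$ are bounded, and are entire functions of $w$ in operator norm. In particular, for $|w|\le1$,
\begin{equation}\label{bounds}
\|\Gamma_w(f,g)\|_{V'}\le C\|f\|\,\|g\|_V,\qquad \|(\cL_w-\cL)g\|_{V'}\le C|w|\,\|g\|_V.
\end{equation}
\end{proposition}

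\begin{proof}
Let $e_1,e_2,e_3$ be the standard basis of $\RR^3$. Since $a(z)=\sum_j(e_j\times z)\otimes(e_j\times z)$ and a divergence in $v_*$ integrates to zero,
\[
Q_L(F,G)=\int(\nabla_v-\nabla_{v_*})\cdot a(v-v_*)(\nabla_v-\nabla_{v_*})(F_*G)\,dv_*=\int Z^2(F_*G)\,dv_*.
\]
As $Z(|v|^2+|v_*|^2)=0$, multiplication by $\phi\phi_*$ commutes with $Z$. This gives $\Gamma=\Gamma_0$. The fields $Z_j$ also commute with $(v,v_*)\mapsto(v+w,v_*+w)$, which gives \eqref{covariance}. Next,
\[
Z=v\times\nabla_v+v_*\times\nabla_{v_*}-v\times\nabla_{v_*}-v_*\times\nabla_v .
\]
Hence $Z^2(f_*g)$ is a finite sum of terms $\pm(A'B'f)_*\,ABg$ with $A,B,A',B'\in\cD$. Moving $A'B'$ onto $\phi_w$ by integration by parts yields \eqref{decomp}. Finally, $AB$ is bounded from $V$ to $V'$, and for any polynomial $p$ the map $w\mapsto p(\cdot,w)\phi_w$ is entire with values in $L^2$. So the functionals $\ell^w_{AB}$ on $L^2$ and the vector $\phi_w\in V$ are entire in $w$.
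\end{proof}

We write $\ell_{AB}=\ell^0_{AB}$. Formula \eqref{decomp} defines $\Gamma(f,g)\in\cS'$ for all $f,g\in L^2$.

\begin{proposition}\label{gap}
The kernel $N\subset V$ of $\cL$ is finite dimensional. Let $P$ be the $L^2$-orthogonal projection onto $N$, which extends to a bounded map $V'\to V$, and put $g^\perp=g-Pg$. There is $\lambda>0$ such that, for all $g\in V$,
\begin{gather}
-(\Gamma(\phi,g),g)\ge\tfrac12\|g\|_V^2-\tfrac72\|g\|^2,\label{garding}\\
(\cL g,g)\ge\lambda\|g^\perp\|_V^2,\qquad P\Gamma(g,g)=0.\label{coercive}
\end{gather}
\end{proposition}

\begin{proof}
Let $f,g,h\in V$. By integration by parts and density,
\[
(\Gamma(f,g),h)=-\big(Z(f_*g),Z(\phi_*h)\big)_{L^2(\RR^6)}.
\]
We have $Z(\phi_*g)=\phi_*(v-v_*)\times q$, where $q=\nabla g+\frac v2g$. Since $\int\mu_*|(v-v_*)\times q|^2dv_*=|v\times q|^2+2|q|^2$, we find
\[
-(\Gamma(\phi,g),g)=\|\Omega g\|^2+2\|\nabla g\|^2+\tfrac12\|vg\|^2-3\|g\|^2,
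\]
and \eqref{garding} follows. By \eqref{decomp}, $\|\Gamma(g,\phi)\|\le C\|g\|$. Therefore
\begin{equation}\label{garding2}
\|g\|_V^2\le C\big(|(\cL g,g)|+\|g\|^2\big).
\end{equation}

Put $Kh=Z(\phi_*h+\phi h_*)$. The exchange $v\leftrightarrow v_*$ leaves $Z$ and $Kh$ unchanged, so
\[
(\Gamma(f,g)+\Gamma(g,f),h)=-\big(Z(f_*g),Kh\big)_{L^2(\RR^6)},\qquad
(\cL g,h)=\tfrac12(Kg,Kh)_{L^2(\RR^6)}.
\]
Thus $N=\ker K$, and $(\Gamma(g,g),h)=0$ for $h\in N$. By \eqref{garding2} and the compactness of $V\subset L^2$, the space $N$ is finite dimensional. If the inequality in \eqref{coercive} failed for every $\lambda>0$, there would be $g_n\perp N$ with $\|g_n\|_V=1$ and $Kg_n\to0$. A subsequence converges in $L^2$, hence in $V$ by \eqref{garding2} applied to differences. Its limit is a nonzero element of $N\cap N^\perp$, which is absurd.
\end{proof}

\section{Fourier analysis of the linearized equation}\label{S3}

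Fix $T>0$ and let $I=[T-\tilde T,T]$, where $\tilde T=\min\{1,T\}$. \emph{Unless stated otherwise, constants depend only on $r$, and not on $T$.} We look for solutions in the Banach space
\[
X=C([0,T];H^r_x(L^2_v))\cap L^2(0,T;H^r_x(V))
\]
with the norm
\[
\|g\|_X=\sup_{t}\|g(t)\|_{H^r_x(L^2_v)}+\|\nabla_xg\|_{L^2(0,T;H^{r-1}_x(V))}+\sup_{J}\|g\|_{L^2(J;H^r_x(V))},
\]
where $J$ runs over the intervals in $[0,T]$ of length at most $1$. The sources lie in the closed subspace
\[
Y=\big\{S\in L^2(0,T;H^r_x(V'))\ ;\ PS(t)=0\ \text{for a.e. }t\notin I\big\},
\]
which carries the norm of $L^2(0,T;H^r_x(V'))$.

We use Lions' theorem \cite[Chapter 3]{LM} in the following form. Let $\mathsf A:V\to V'$ be bounded, with $\operatorname{Re}(\mathsf Au,u)\ge c\|u\|_V^2-C\|u\|^2$ for some $c>0$. For $u_0\in L^2$ and $s\in L^2(0,T;V')$, the problem $u'+\mathsf Au=s$, $u(0)=u_0$ has exactly one solution in $L^2(0,T;V)\cap H^1(0,T;V')$. This solution lies in $C([0,T];L^2)$, depends continuously on $(\mathsf A,u_0,s)$, and satisfies $\frac d{dt}\|u\|^2=2\operatorname{Re}(u',u)$.

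\begin{proposition}\label{linear}
For $g_0\in H^r_x(L^2_v)$ and $S\in Y$, the problem
\[
\partial_tg+v\cdot\nabla_xg+\cL g=S,\qquad g|_{t=0}=g_0
\]
has a unique solution $g=\Lambda(g_0,S)$ in $X$, and
\[
\|g\|_X\le C\big(\|g_0\|_{H^r_x(L^2_v)}+\|S\|_Y\big).
\]
\end{proposition}

\begin{proof}
Take the Fourier transform in $x$, with dual variable $\eta$. For almost every $\eta$, the function $u=\hat g(\cdot,\eta)$ must solve
\[
u'+i(\eta\cdot v)u+\cL u=s:=\hat S(\cdot,\eta),\qquad u(0)=u_0:=\hat g_0(\eta).
\]
Lions' theorem gives a unique solution $u$, which is measurable in $\eta$. Put $M^2=\|u_0\|^2+\int_0^T\|s\|_{V'}^2dt$. By \eqref{coercive}, and because $Ps=0$ outside $I$,
\[
\frac12\frac d{dt}\|u\|^2+\lambda\|u^\perp\|_V^2\le\|s\|_{V'}\big(\|u^\perp\|_V+C\,{\bf 1}_I\|u\|\big).
\]
As $|I|\le1$ and $\|Pu\|_V\le C\|u\|$, integration gives
\begin{equation}\label{energy}
\sup_t\|u\|^2+\int_0^T\|u^\perp\|_V^2\,dt+\sup_J\int_J\|u\|_V^2\,dt\le CM^2.
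\end{equation}

To control $Pu$ over long times, we observe that
\begin{equation}\label{nondeg}
(|\tau|+|\eta|)\|p\|_V\le C\|(\tau+\eta\cdot v)p\|_{V'}\qquad(\tau\in\RR,\ \eta\in\RR^3,\ p\in N).
\end{equation}
Indeed, $\tau+\eta\cdot v\ne0$ for almost every $v$ when $(\tau,\eta)\neq0$. So the right side has a positive minimum on the compact set $\{|\tau|+|\eta|=\|p\|_V=1\}$, and \eqref{nondeg} follows by homogeneity.

Let $U(\tau)$ and $G(\tau)$ be the Fourier transforms in $t$ of ${\bf 1}_{[0,T]}u$ and ${\bf 1}_{[0,T]}(s-\cL u^\perp)$. Then
\[
i(\tau+\eta\cdot v)U=G+u_0-e^{-iT\tau}u(T).
\]
We apply \eqref{nondeg} to $PU=U-U^\perp$ and use $\|(\tau+\eta\cdot v)U^\perp\|_{V'}\le C(|\tau|+|\eta|)\|U^\perp\|$. This gives
\[
\|PU(\tau)\|_V\le C\Big(\|U^\perp(\tau)\|+\frac{\|G(\tau)\|_{V'}+M}{|\tau|+|\eta|}\Big).
\]
By \eqref{energy} and Plancherel's theorem, $\int(\|U^\perp\|^2+\|G\|_{V'}^2)\,d\tau\le CM^2$. Also $\int(|\tau|+|\eta|)^{-2}d\tau=2/|\eta|$. Consequently
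\begin{equation}\label{macro}
|\eta|^2\int_0^T\|u\|_V^2\,dt\le C\la\eta\ra^2M^2.
\end{equation}
Multiply \eqref{energy} by $\la\eta\ra^{2r}$ and \eqref{macro} by $\la\eta\ra^{2r-2}$, and integrate in $\eta$. This is the asserted bound. Continuity in time follows by dominated convergence.
\end{proof}

\section{Nonlinear estimates in accelerated frames}\label{S4}

\begin{lemma}\label{product}
If $\mathsf B:L^2\times V\to V'$ is bounded and bilinear, then for $f,g\in X$,
\[
\|\mathsf B(f,g)(t)\|_{H^r_x(V')}\le C\|\mathsf B\|\,\|f(t)\|_{H^r_x(L^2_v)}\|\nabla_xg(t)\|_{H^{r-1}_x(V)}\quad\text{for a.e. }t.
\]
\end{lemma}

\begin{proof}
Put $m(\eta)=|\eta|\la\eta\ra^{r-1}$, $F(\eta)=\|\hat f(t,\eta)\|$ and $G(\eta)=\|\hat g(t,\eta)\|_V$. Since $\la\eta\ra^r\le C(\la\eta-\zeta\ra^r+m(\zeta))$, Young's inequality bounds the left side by
\[
C\|\mathsf B\|\,\|\la\cdot\ra^r(F*G)\|_{L^2}\le C\|\mathsf B\|\big(\|\la\cdot\ra^rF\|_{L^2}\|G\|_{L^1}+\|F\|_{L^1}\|mG\|_{L^2}\big).
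\]
Both $\la\cdot\ra^{-r}$ and $1/m$ belong to $L^2(\RR^3)$, because $r>3/2$. Hence $\|F\|_{L^1}\le C\|\la\cdot\ra^rF\|_{L^2}$ and $\|G\|_{L^1}\le C\|mG\|_{L^2}$.
\end{proof}

By a \emph{path} we mean a function $w\in C^\infty([0,T];\CC^3)$ which vanishes on $[0,T-\tilde T]$. We set $[w]=\|w'\|_{L^2(0,T)}$, so that $|w(t)|\le[w]$, and we define
\[
S_w(h)=\Gamma_{w(t)}(h,h)+(\cL-\cL_{w(t)})h+w'(t)\cdot\nabla_vh.
\]

\begin{proposition}\label{nonlinear}
If $[w]\le1$, then $S_w$ maps $X$ into $Y$, and
\[
\|S_w(h_1)-S_w(h_2)\|_Y\le C\big([w]+\|h_1\|_X+\|h_2\|_X\big)\|h_1-h_2\|_X.
\]
If $z\mapsto h_z\in X$ is holomorphic on the disc $\{z\in\CC\,;\ |z|[w]<1\}$, then so is $z\mapsto S_{zw}(h_z)\in Y$.
\end{proposition}

\begin{proof}
Outside $I$ we have $S_w(h)=\Gamma(h,h)$, which $P$ annihilates by \eqref{coercive}. In the norm of $L^2(0,T;H^r_x(V'))$, Lemma \ref{product} and \eqref{bounds} give
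\begin{align*}
\|\Gamma_w(h_1,h_2)\|&\le C\|h_1\|_X\|h_2\|_X,\\
\|(\cL-\cL_w)h\|&\le C[w]\,\|h\|_{L^2(I;H^r_x(V))},\\
\|w'\cdot\nabla_vh\|&\le C[w]\sup_t\|h(t)\|_{H^r_x(L^2_v)}.
\end{align*}
These imply the estimate. By Proposition \ref{structure}, the Taylor series in $z$ of $\Gamma_{zw(t)}$ and $\cL-\cL_{zw(t)}$ converge in operator norm, uniformly in $t$, and the terms of the second series vanish outside $I$. The same bounds, applied term by term, give the holomorphy.
\end{proof}

\begin{lemma}\label{change}
Let $g\in X$ solve \eqref{landau}, and let $w$ be a real path with $[w]\le1$. Then the function $h$ of \eqref{frame} satisfies
\[
h=\Lambda(g_0,S_w(h)),\qquad\|h\|_X\le C_2\|g\|_X,
\]
with a constant $C_2\ge1$.
\end{lemma}

\begin{proof}
Translations are isometric and strongly continuous on $H^r_x(L^2_v)$. The identities $v\tau_w=\tau_w(v-w)$ and $\Omega\tau_w=\tau_w(\Omega-w\times\nabla_v)$ show that $\tau_w$ is bounded on $V$, uniformly for $|w|\le1$. So $h\in X$, with the stated bound, and $h(0)=g_0$. Since $y'=w$, the chain rule and \eqref{covariance} give
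\begin{align*}
(\partial_t+v\cdot\nabla_x)h&=\big((\partial_t+v\cdot\nabla_x)g\big)(t,x+y,v+w)+w'\cdot\nabla_vh\\
&=-\cL_wh+\Gamma_w(h,h)+w'\cdot\nabla_vh=S_w(h)-\cL h.
\end{align*}
We conclude by the uniqueness in Proposition \ref{linear}.
\end{proof}

\section{Completion of the proof of the main theorem}\label{S5}

\subsection{Existence in real and complex frames}\label{existence}

Let $\Phi_w(h)=\Lambda(g_0,S_w(h))$. By Propositions \ref{linear} and \ref{nonlinear}, there is $C_1\ge1$ such that, for $[w]\le1$,
\begin{align*}
\|\Phi_w(0)\|_X&\le C_1\|g_0\|_{H^r_x(L^2_v)},\\
\|\Phi_w(h_1)-\Phi_w(h_2)\|_X&\le C_1\big([w]+\|h_1\|_X+\|h_2\|_X\big)\|h_1-h_2\|_X.
\end{align*}
Put $\delta=1/(6C_1)$ and take $\epsilon_0\le\delta/(2C_1C_2)$. If $[w]\le\delta$, then $\Phi_w$ maps the ball $\mathcal B=\{\|h\|_X\le\delta\}$ into itself, with Lipschitz constant $1/2$. It therefore has a unique fixed point $h^w\in\mathcal B$, and
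\begin{equation}\label{fixed}
\|h^w\|_X\le2C_1\|g_0\|_{H^r_x(L^2_v)}.
\end{equation}
For the zero path, $g:=h^0$ is a solution of \eqref{landau} on $[0,T]$.

\subsection{Uniqueness}\label{uniqueness}

By \eqref{fixed} and Sobolev's embedding we may decrease $\epsilon_0$, independently of $T$, so that $\sum_{A,B}|\ell_{AB}(g)|\le1/8$ for all $(t,x)$. Let $f$ be any solution on $[0,T]$ with the same initial datum, and put $d=f-g$. In this subsection constants may depend on $f$. Let $t_0$ be the largest time such that $d=0$ on $[0,t_0]$, and suppose that $t_0<T$.

For $\psi\in\cS(\RR^3_v)$, the moment $(f,\psi)$ is bounded in $H^r_x$. By the equation and \eqref{decomp}, it is Lipschitz in $t$ with values in $L^2_x$. By interpolation it is continuous with values in $H^s_x\subset L^\infty_x$, for $3/2<s<r$. Hence $\sum_{A,B}|\ell_{AB}(f)|\le1/4$ on some interval $[t_0,t_1]$ with $t_1>t_0$. On this interval, \eqref{decomp} and \eqref{garding} give
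\begin{equation}\label{elliptic}
\operatorname{Re}(\Gamma(\phi+f,u),u)\le-\tfrac14\|u\|_V^2+\tfrac72\|u\|^2\qquad(u\in V).
\end{equation}

The difference solves $(\partial_t+v\cdot\nabla_x)d=\Gamma(\phi+f,d)+\Gamma(d,\phi+g)$. So $d_\eps=R_\eps d$ solves
\[
(\partial_t+v\cdot\nabla_x)d_\eps=\Gamma(\phi+f,d_\eps)+E_\eps,
\]
where
\[
E_\eps=[v,R_\eps]\cdot\nabla_xd-\sum_{A,B}\ell_{AB}(\phi+f)[AB,R_\eps]d+\sum_{A,B}\ell_{AB}(d)R_\eps AB(\phi+g).
\]
By Lemma \ref{mollifier}, the first two terms are $O(\eps)$ in $L^2_x(V')$, and $R_\eps A:L^2\to V'$ is bounded uniformly in $\eps$. With $\kappa(t)=1+\|g(t)\|_{H^r_x(V)}\in L^2(0,T)$, we get
\[
\|E_\eps\|_{L^2_x(V')}\le C\eps+C\kappa\|d\|_{L^2_{x,v}}.
\]
The function $d_\eps$ is smooth and compactly supported in $v$, of class $H^1$ in $x$, and Lipschitz in $t$ with values in $L^2_{x,v}$. We may thus test its equation with $d_\eps$. By \eqref{elliptic},
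\[
\frac12\frac d{dt}\|d_\eps\|_{L^2_{x,v}}^2\le\frac72\|d_\eps\|_{L^2_{x,v}}^2+\|E_\eps\|_{L^2_x(V')}^2\le C\kappa^2\|d\|_{L^2_{x,v}}^2+C\eps^2.
\]
Integrate from $t_0$ and let $\eps\to0$. Gronwall's lemma gives $d=0$ on $[t_0,t_1]$, which contradicts the choice of $t_0$. Hence $f=g$.

\subsection{The global solution and its analyticity}

Since $\epsilon_0$ does not depend on $T$, the solutions of Subsection \ref{existence} exist for every $T$. By Subsection \ref{uniqueness} they fit together into a unique global solution $g$, which is real if $g_0$ is real. It remains to prove \eqref{smoothing} at an arbitrary time $T>0$.

Fix once and for all two real functions $b_1,b_2\in C^\infty(\RR)$, vanishing on $(-\infty,0]$, with
\[
b_1(1)=0,\quad\int_0^1b_1=1,\qquad b_2(1)=1,\quad\int_0^1b_2=0,
\]
and let $\beta=\max_k\|b_k'\|_{L^2(0,1)}$. With $\sigma=\tilde T$, consider the six real paths
\[
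w(t)=\sigma^{1/2}\,b_k\Big(\frac{t-T+\sigma}\sigma\Big)e_j,\qquad k=1,2,\quad j=1,2,3.
\]
Each has $[w]\le\beta$. Let $(\eta,\xi)$ be dual to $(x,v)$, and put $\theta(\eta,\xi)=y(T)\cdot\eta+w(T)\cdot\xi$. Then
\[
\theta=\sigma^{3/2}\eta_j\quad\text{if }k=1,\qquad\theta=\sigma^{1/2}\xi_j\quad\text{if }k=2.
\]

Fix one of these paths. On the disc $|z|<\delta/\beta$, the iterates $\Phi_{zw}^n(0)$ are holomorphic in $z$ by Proposition \ref{nonlinear}, and they converge uniformly to $h^{zw}$. So $z\mapsto h^{zw}\in X$ is holomorphic. When $z$ is real, Lemma \ref{change} shows that $g(t,x+zy(t),v+zw(t))$ is a fixed point of $\Phi_{zw}$ of norm at most $2C_1C_2\epsilon_0\le\delta$. It is therefore equal to $h^{zw}$. If $\mathcal F$ denotes the Fourier transform in $(x,v)$, this yields
\begin{equation}\label{identity}
\mathcal F\big(h^{zw}(T)\big)=e^{iz\theta}\,\mathcal F\big(g(T)\big)
\end{equation}
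for real $z$. Restricted to any bounded set of frequencies, both sides are holomorphic in $z$ with values in $L^2$. Hence \eqref{identity} holds on the whole disc. Taking $z=\mp i\rho$ with $\rho=\delta/(2\beta)$ and using \eqref{fixed}, we obtain
\[
\big\|e^{\pm\rho\,\theta(D_x,D_v)}g(T)\big\|_{H^r_x(L^2_v)}\le2C_1\|g_0\|_{H^r_x(L^2_v)}.
\]

Finally, $\sigma^{3/2}|\eta|+\sigma^{1/2}|\xi|$ is at most six times the largest of the six numbers $|\theta(\eta,\xi)|$. Thus
\[
e^{\frac\rho6(\sigma^{3/2}|\eta|+\sigma^{1/2}|\xi|)}\le\sum_{\theta}\big(e^{\rho\theta}+e^{-\rho\theta}\big),
\]
and \eqref{smoothing} holds with $c_0=\rho/6$ and $C_0=24C_1$. By this bound, the inverse Fourier integral of $\mathcal F(g(T))$ converges on a complex strip around $\RR^6$, so $g(T)$ is analytic. This proves Theorem \ref{main}.\qed

\end{document}
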